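\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{mthm}{Main Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\cW{{\mathcal W}}
\def\vp{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}{|\!|\!|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\allowdisplaybreaks
\title[On the theorems of Zippin and Kalton]{On the scope of Zippin's Embedding Theorem and Kalton's Approximation Theorem}
\author{Claude}
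\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Banach spaces on which, in every equivalent norm, the identity can be approximated by almost nonexpansive maps of finite range. They are the spaces which omit one explicit tree of vectors and functionals, and also the spaces all of whose copies in $C(K)$ are almost invariant under finite rank approximations of the identity. Every separable space of this class embeds isometrically into a space with a basis so that the quotient is reflexive. The class contains all spaces whose dual or bidual has the Radon--Nikod\'ym property. We also construct a separable space which does not contain $\ell_1$ and is not approximable in the sense of Kalton.
\end{abstract}

\keywords{Embedding into Banach spaces with bases, approximable Banach spaces, martingales}
\subjclass[2020]{46B03, 46B15, 46B22, 46B28, 46B80}
\maketitle
\tableofcontents

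\section{Introduction}\label{S:1}

A Banach space with separable dual may fail the approximation property. Two theorems show that this failure is mild. By the first one, which Zippin proved in 1988, it disappears in a superspace of the same kind.

\begin{thm}\label{T:1.1}\cite{Z}
If $X^*$ is separable, then $X$ is isomorphic to a subspace of a space $W$ with a shrinking basis. For reflexive $X$ one can take $W$ reflexive.
\end{thm}

Other proofs were given in \cite{GMS} and by Schlumprecht \cite{Sc}, who also preserved the Szlenk index. By the second theorem the failure disappears in $X$ itself once nonlinear maps are admitted. Following Kalton \cite{Ka}, a separable Banach space $X$ is called \emph{approximable} if its identity is the pointwise limit of an equi-uniformly continuous sequence of maps $\psi_n:X\to X$ with relatively compact ranges.

\begin{thm}\label{T:1.2}\cite[Theorem 4.6]{Ka}
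If $X^*$ is separable, then $X$ and $X^*$ are approximable.
\end{thm}

Kalton asked whether every separable space is approximable \cite[Problem 1]{Ka}; see also \cite{GLZ}. A counterexample was recently given in \cite{OA}. It is an $\ell_1$-sum of renormings of $\ell_1$. This leaves the question of what the hypothesis in the two theorems really accomplishes, and what happens for the spaces which have a nonseparable dual but do not contain $\ell_1$. The proofs of Theorem \ref{T:1.1} use weak$^*$ open sets of small diameter in the dual ball, or a shrinking Markushevich basis, and these tools are not available there.

We isolate a linear approximation property which yields both an embedding theorem and Kalton's conclusion for $X$, and we determine exactly which spaces have it. All spaces are real.

\begin{defin}\label{D:1.3}
A closed subspace $X$ of $C(K)$, $K$ compact Hausdorff, is \emph{almost invariant} if for all finite sets $F\subset C(K)$ and $F'\subset C(K)^*$ and all $\vp>0$ there is a finite rank operator $T$ on $C(K)$ with
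\begin{equation}\label{E:1.1}
\|T\|\le1,\qquad \|Ty-y\|\le\vp\ \ (y\in F),\qquad \|T^*\nu-\nu\|\le\vp\ \ (\nu\in F'),
\end{equation}
and $\dist(Tx,X)\le\vp\|x\|$ for all $x\in X$.

A Banach space $X$ is \emph{$\lambda$-approximable} if for every finite $E\subset B_X$ and every $\vp>0$ there is a map $\psi:B_X\to X$ of finite range with
$$\|\psi(e)-e\|\le\vp\ \ (e\in E),\qquad \|\psi(x)-\psi(y)\|\le\lambda\|x-y\|+\vp\ \ (x,y\in B_X).$$
\end{defin}

To describe the obstruction put $\Delta=\{0,1\}^{\N}$. A \emph{word} is a nonempty finite sequence of zeros and ones. We write $t\prec\sigma$ if the word $t$ is an initial segment of $\sigma$. Otherwise $j(t,\sigma)\in\{1,2,\ldots\}$ denotes the first position at which they differ.

\begin{defin}\label{D:1.4}
$X$ \emph{contains alternating trees} if for every $\vp>0$ there are bounded families $(x_t)\subset X$, indexed by the words, and $(x^*_\sigma)_{\sigma\in\Delta}\subset X^*$, so that whenever $t\not\prec\sigma$
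$$|x^*_\sigma(x_t)-1|\le\vp\ \text{ if $j(t,\sigma)$ is even},\qquad |x^*_\sigma(x_t)|\le\vp\ \text{ if $j(t,\sigma)$ is odd}.$$
\end{defin}

\begin{mthm}
For a Banach space $X$ the following are equivalent.
\begin{enumerate}
\item[a)] $X$ does not contain alternating trees.
\item[b)] If $(N_n)$ and $(M_n)$ are uniformly bounded martingales with values in $X^{**}$ and $X^*$, with respect to the same increasing sequence of finite partitions of a probability space, then $\E\la N_n,M_n\ra$ converges.
\item[c)] Every isomorphic copy of $X$ in a space $C(K)$ is almost invariant.
\item[d)] $X$ is $1$-approximable in every equivalent norm.
\item[e)] There is a $\lambda<\infty$ so that $X$ is $\lambda$-approximable in every equivalent norm.
\end{enumerate}
If $X$ is separable, these conditions are also equivalent to
\begin{enumerate}
\item[f)] Every $\ell_2$-sum of a sequence of spaces isomorphic to $X$ is approximable.
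\end{enumerate}
\end{mthm}

The central implication is (b)$\Rightarrow$(c). It requires neither separability nor any approximation property of $X$. Condition (b) holds if $X^*$ or $X^{**}$ has the Radon--Nikod\'ym property (RNP), and it passes to subspaces, quotients and $\ell_2$-sums. Thus, for example, every subspace of a quotient of $JT\oplus c_0$ is approximable, where $JT$ is the James tree space (see Remark \ref{R:5.5}).

Condition (c) leads to the following embedding theorem. For reflexive $X$ it gives the reflexive case of Theorem \ref{T:1.1}.

\begin{thmA}
Every separable Banach space $X$ without alternating trees embeds isometrically into a space $W$ with a basis so that $W/X$ is reflexive.
\end{thmA}

Dodos \cite[Problem 1]{Do} asked whether a separable space not containing $\ell_1$ embeds into a space with a basis not containing $\ell_1$. A space without alternating trees does not contain $\ell_1$, and not containing $\ell_1$ is a three space property. So Theorem A gives a positive answer for all spaces without alternating trees. The next result shows that this class is strictly smaller than the class of spaces not containing $\ell_1$, and that Theorem \ref{T:1.2} does not extend to the latter.

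\begin{thmB}
There is a separable Banach space which does not contain $\ell_1$, whose dual has the approximation property, and which is not approximable.
\end{thmB}

In Section \ref{S:2} we use (b) to define a trace for pairs of operators on $L_1$ which need not be representable, and we deduce (c). The duality argument goes back to Grothendieck's proof that the approximation property of a separable dual is metric (see \cite[Chapter VIII]{DU}); our trace replaces the step in which integral operators are shown to be nuclear. Section \ref{S:3} derives (d), (f) and the embedding from (c). In Section \ref{S:4} we extract alternating trees from martingales which violate (b). In Section \ref{S:5} we turn alternating trees into equivalent norms without good approximations, which completes the proofs of the Main Theorem and of Theorem A. The relation of that section to \cite{OA} is explained at its beginning. Theorem B is proved in Section \ref{S:6}.

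\section{Traces and almost invariant subspaces}\label{S:2}

We first record some cases in which condition (b) holds.

\begin{prop}\label{P:2.1}
If $X^*$ or $X^{**}$ has the RNP, then $X$ satisfies {\rm(b)}. If $X_k$ satisfies {\rm(b)} for all $k\in\N$, then so does $(\bigoplus X_k)_{\ell_2}$.
\end{prop}

\begin{proof}
For $m>n$ we have
$$\E\la N_m,M_m\ra-\E\la N_n,M_n\ra=\E\la N_m,M_m-M_n\ra=\E\la N_m-N_n,M_m\ra,$$
and under the first assumption one of the two martingales converges in $L_1$-norm.

For the second claim let $(N_n^k)_n$ and $(M_n^k)_n$ be the $k$-th coordinates of the martingales. The numbers $\E\|N^k_n\|^2$ and $\E\|M^k_n\|^2$ increase with $n$, so their limits are summable in $k$. We can therefore pass to the limit term by term in $\E\la N_n,M_n\ra=\sum_k\E\la N^k_n,M^k_n\ra$.
\end{proof}

Let $(\Omega,\Sigma,Q)$ be a finite measure space, and let $A:L_1(Q)\to X^{**}$ and $B:L_1(Q)\to X^*$ be contractions. For a finite measurable partition $\pi$ of $\Omega$ put
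$$\tau_\pi(A,B)=\sum_{S\in\pi}\frac{\la A1_S,B1_S\ra}{Q(S)},$$
where null sets are omitted. The partitions are directed by refinement. Conditional expectations are denoted by $\E_\pi$ and $\E_\cG$.

\begin{lem}\label{L:2.2}
Assume that $X$ satisfies {\rm(b)}. Then $\tau(A,B)=\lim_\pi\tau_\pi(A,B)$ exists. If $\cG\subset\Sigma$ is a $\sigma$-algebra with $A=A\E_\cG$ or $B=B\E_\cG$, then $\tau(A,B)$ is also the limit of $\tau_\pi(A,B)$ along the $\cG$-measurable partitions.
\end{lem}

\begin{proof}
Put $a_S=A1_S/Q(S)$ and $b_S=B1_S/Q(S)$. If the net $(\tau_\pi)$ were not Cauchy, it would diverge along an increasing sequence $(\pi_n)$. After normalizing $Q$, the martingales $\sum_{S\in\pi_n}a_S1_S$ and $\sum_{S\in\pi_n}b_S1_S$ would violate (b).

Assume that $A=A\E_\cG$; the other case is symmetric. Given $\vp>0$, choose a partition $\rho$ so that $|\tau_{\rho'}-\tau|<\vp$ for all its refinements $\rho'$. For a $\cG$-measurable partition $\pi$ we have
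\begin{align*}
|\tau_{\pi\vee\rho}-\tau_\pi|&=\Big|\sum_{S\in\pi,\,R\in\rho}\la a_{S\cap R}-a_S,B1_{S\cap R}\ra\Big|\\
&\le\sum_{S\in\pi,\,R\in\rho}\big\|A\big(1_S(1_R-\E_\pi1_R)\big)\big\|
\le\sum_{R\in\rho}\|\E_\cG1_R-\E_\pi1_R\|_1 .
\end{align*}
The last sum tends to $0$ along the $\cG$-measurable partitions. Hence eventually $|\tau_\pi-\tau|<2\vp$.
\end{proof}

\begin{thm}\label{T:2.3}
If a closed subspace $X$ of $C(K)$ satisfies {\rm(b)}, then it is almost invariant.
\end{thm}

Since (b) is invariant under isomorphisms, this proves (b)$\Rightarrow$(c).

\begin{proof}
Let $J:X\to C(K)$ be the inclusion and $q:C(K)\to C(K)/X$ the quotient map. Fix $F$, $F'$ and $\vp$, and let $\cT$ be the convex set of finite rank operators satisfying \eqref{E:1.1}. Suppose that no $T\in\cT$ has $\|qTJ\|\le\vp$. By the Hahn--Banach Theorem there is a functional $\Phi$ of norm at most $1$ on the space of finite rank operators from $X$ to $C(K)/X$ with
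\begin{equation}\label{E:2.1}
\Phi(qTJ)\ge\vp\quad\text{for all }T\in\cT .
\end{equation}
We will construct a $T\in\cT$ which violates \eqref{E:2.1}.

\smallskip\noindent{\bf Step 1.} We represent $\Phi$ by a measure. Let $\Omega=B_{X^{**}}\times K\times\{-1,1\}$, with the weak$^*$ topology on the first factor, and denote its coordinates by $(a,\xi,s)$. The functionals $L\mapsto\nu(La)$, with $a\in B_X$ and $\nu\in B_{X^\perp}$, form a symmetric $1$-norming set for the finite rank operators $L:X\to C(K)/X$. Thus $\Phi$ is the pointwise limit of a net of convex combinations $\sum_l\lambda_l\,a_l\otimes\nu_l$ of them. With such a combination we associate the positive measure
$$\sum_l\lambda_l\,\delta_{a_l}\otimes\big(\nu_l^+\otimes\delta_1+\nu_l^-\otimes\delta_{-1}\big)$$
on $\Omega$, whose mass is at most $1$. A weak$^*$ cluster point $Q$ of these measures satisfies
\begin{align}
\label{E:2.2}\int s\,a(x^*)\,y(\xi)\,dQ&=\Phi(x^*\otimes qy)&&\text{for }x^*\in X^*,\ y\in C(K),\\
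\label{E:2.3}\int s\,h(a)\,x(\xi)\,dQ&=0&&\text{for }h\in C(B_{X^{**}}),\ x\in X .
\end{align}
Adding $\delta_0\otimes\big(\sum_{\nu\in F'}|\nu|\big)\otimes(\delta_1+\delta_{-1})$ to $Q$ changes neither integral. So we may assume that every $\nu\in F'$ is absolutely continuous with respect to the marginal $\mu$ of $Q$ on $K$.

\smallskip\noindent{\bf Step 2.} We compute one trace in two ways. Define contractions $A:L_1(Q)\to X^{**}$ and $B:L_1(Q)\to X^*$ by
$$\la Af,x^*\ra=\int f\,a(x^*)\,dQ,\qquad \la Bf,x\ra=\int f\,x(\xi)\,dQ,$$
and put $\tilde Af=A(sf)$ and $\tilde Bf=B(sf)$. If $s$ is constant on the cells of $\pi$, then $\tau_\pi(\tilde A,B)=\tau_\pi(A,\tilde B)$. Hence $\tau(\tilde A,B)=\tau(A,\tilde B)$.

Let $\cG$ be the $\sigma$-algebra generated by the coordinate $a$. Then $A=A\E_\cG$. By \eqref{E:2.3}, for $x\in X$ the image of the Radon measure $s\,x(\xi)\,dQ$ under $a$ is zero. This means that $\tilde B1_S=0$ for all $S\in\cG$, and Lemma \ref{L:2.2} gives $\tau(A,\tilde B)=0$.

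Now apply Lemma \ref{L:2.2} to the pair $(\tilde A,B)$ and the $\sigma$-algebra generated by $\xi$. We regard $L_1(\mu)$ as a subspace of $L_1(Q)$. For a nonempty Borel set $S\subset K$ let $\mu_S$ be the normalized restriction of $\mu$ to $S$, or a point mass in $S$ if $\mu(S)=0$. We obtain
\begin{equation}\label{E:2.4}
\lim_\pi\sum_{S\in\pi}\la\tilde A1_S,J^*\mu_S\ra=0
\end{equation}
along the finite Borel partitions $\pi$ of $K$.

\smallskip\noindent{\bf Step 3.} Choose $\pi$ so fine that the sum in \eqref{E:2.4} is less than $\vp/2$, that every $y\in F$ has oscillation less than $\vp$ on every cell, and that $\|\nu-\sum_S\nu(S)\mu_S\|<\vp/2$ for $\nu\in F'$. The last requirement can be met because $\nu\ll\mu$.

Choose open sets $U_S\supset S$ on which the oscillation of each $y\in F$ is still at most $\vp$. Given $\eta>0$, choose compact sets $C_S\subset S$ with $\sum_S\mu(S\setminus C_S)<\eta$, and a partition of unity $(\phi_S)$ subordinate to the open cover $\big(U_S\setminus\bigcup_{S'\ne S}C_{S'}\big)_{S\in\pi}$. Then $\sum_S\|\phi_S-1_S\|_{L_1(\mu)}\le2\eta$. Put
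$$Ty=\sum_{S\in\pi}\mu_S(y)\phi_S,\qquad y\in C(K).$$
This is a contraction with $\|Ty-y\|\le\vp$ for $y\in F$. Since $T^*\nu=\sum_S\nu(\phi_S)\mu_S$, it belongs to $\cT$ if $\eta$ is small. By \eqref{E:2.2},
$$\Phi(qTJ)=\sum_{S\in\pi}\la\tilde A\phi_S,J^*\mu_S\ra<\frac\vp2+2\eta .$$
For small $\eta$ this contradicts \eqref{E:2.1}.
\end{proof}

\section{Nonlinear approximation and construction of $W$}\label{S:3}

In this section $X$ is an almost invariant subspace of $C(K)$.

\begin{prop}\label{P:3.1}
$X$ is $1$-approximable. If $X$ is separable, then it is approximable.
\end{prop}

\begin{proof}
Let $T$ be as in Definition \ref{D:1.3} and let $r>0$. Every point of the compact set $C=\overline{T(rB_X)}$ has distance at most $r\vp$ from $X$. A partition of unity gives a continuous map $u:C\to X$ with $\|u(y)-y\|\le2r\vp$ for $y\in C$.

Take $r=1$ and $F=E$. Then $\psi=u\circ T$ moves the points of $E$ by at most $3\vp$, and $\|\psi(x)-\psi(y)\|\le\|x-y\|+4\vp$ on $B_X$. Its range is relatively compact, so it is a uniform limit of maps of finite range. This proves the first claim.

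If $(x_n)$ is dense in $X$, choose $T_n$ and $u_n$ for $F=\{x_1,\ldots,x_n\}$, $\vp=n^{-2}$ and $r=n$. Put $\psi_n=u_n\circ T_n\circ p_n$, where $p_n$ is the radial retraction of $X$ onto $nB_X$. These maps have relatively compact ranges and converge pointwise to the identity. Each of them is uniformly continuous, and $\|\psi_n(x)-\psi_n(y)\|\le2\|x-y\|+4/n$. Hence the sequence is equi-uniformly continuous.
\end{proof}

Every Banach space is isometric to a subspace of some $C(K)$, so we have shown (c)$\Rightarrow$(d). Together with Proposition \ref{P:2.1} and Theorem \ref{T:2.3} we also obtain (b)$\Rightarrow$(f) for separable spaces.

For the embedding we add small finite dimensional balls to $B_X$, in the spirit of \cite{DFJP}.

\begin{lem}\label{L:3.2}
If $X$ is separable, there is a Banach space $Z$ containing $X$ isometrically, with $Z/X$ reflexive, and a bounded sequence $(T_n)$ of finite rank operators on $Z$ which converges pointwise to the identity and satisfies $T_mT_n=T_nT_m=T_m$ for $m<n$.
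\end{lem}

\begin{proof}
First note that, at the price of allowing $\|T\|\le2$, the operator in Definition \ref{D:1.3} can be chosen to fix a given finite dimensional $G\subset C(K)$ pointwise, while $T^*$ fixes a given finite dimensional $G'\subset C(K)^*$. Indeed, let $P$ and $P'$ be projections on $C(K)$ so that $P$ has range $G$ and $P'^*$ has range $G'$. Then $I-(I-P')(I-T)(I-P)$ has these two properties. It differs from $T$ by $(I-T)P+P'(I-T)(I-P)$, whose norm can be made arbitrarily small.

Let $(x_n)$ be dense in $X$ and $G_0=\{0\}$. We choose recursively finite rank operators $T_n$ on $C(K)$ so that $\|T_n\|\le2$, $T_n$ is the identity on $G_{n-1}$, $T_mT_n=T_m$ for $m<n$, and $\dist(T_nx,X)\le2^{-n-1}$ for $x\in B_X$. By compactness there is a finite set $D_n\subset X$ with $\dist(T_nx,D_n)\le2^{-n}$ for all $x\in B_X$. We let $G_n$ be the span of $G_{n-1}$, $D_n$, $x_n$ and the range of $T_n$.

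Let $Z$ consist of all $z\in C(K)$ of the form
\begin{equation}\label{E:3.1}
z=x+\sum_{j=1}^\infty2^{-j}g_j,\qquad x\in X,\quad (g_j)\in\Big(\bigoplus G_j\Big)_{\ell_2},
\end{equation}
and let $\|z\|_Z$ be the infimum of $\|x\|+(\sum\|g_j\|^2)^{1/2}$ over these representations. Then $\|z\|\le\|z\|_Z$. Thus $Z$ is a Banach space which contains $X$ isometrically. The space $Z/X$ is a quotient of $(\bigoplus G_j)_{\ell_2}$, and $\bigcup G_j$ is dense in $Z$.

It remains to bound the $T_n$ on $Z$. Let $z$ be as in \eqref{E:3.1} with $\|x\|+(\sum\|g_j\|^2)^{1/2}\le1$. Write $T_nx=x'+2^{-n}g$ with $x'\in D_n$ and $g\in B_{G_n}$, and note that $\|x'\|\le3$. The vector $g'=2^nT_n\big(\sum_{j\ge n}2^{-j}g_j\big)$ lies in $4B_{G_n}$, and
$$T_nz=x'+\sum_{j<n}2^{-j}g_j+2^{-n}(g+g').$$
Hence $\|T_nz\|_Z\le9$.
\end{proof}

The passage from commuting approximations to a basis is known and goes back to Johnson (see \cite[Section 4]{Ca}). We include the argument.

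\begin{thm}\label{T:3.3}
If $X$ is separable, it embeds isometrically into a space $W$ with a basis so that $W/X$ is reflexive.
\end{thm}

\begin{proof}
With $Z$ and $(T_n)$ from Lemma \ref{L:3.2} put $R_n=(T_n-T_n^2)(Z)$ and $Z'=Z\oplus(\bigoplus R_n)_{\ell_2}$. Note that $T_j$ vanishes on $R_n$ for $j<n$. For $u=(z,(r_j))\in Z'$ put $w_n(u)=T_nz+r_n\in T_n(Z)$ and
$$P_nu=\Big(w_n(u),\big(r_1,\ldots,r_{n-1},(I-T_n)w_n(u),0,0,\ldots\big)\Big).$$
The $P_n$ have finite rank, are uniformly bounded and converge pointwise to the identity. Checking the cases $j<n$, $j=n$ and $j>n$ gives $w_j(P_nu)=w_{\min(j,n)}(u)$. The sequence $(w_j(u))_j$ determines $u$, since its limit is $z$. Therefore $P_mP_n=P_{\min(m,n)}$ for all $m,n$, and $Z'$ has a finite dimensional decomposition $(E_n)$.

By \cite[Corollary 4.12]{JRZ} there are finite dimensional spaces $E_n'$ so that the spaces $E_n\oplus_2E_n'$ have bases with uniformly bounded constants. Their concatenation is a basis of $W=Z'\oplus(\bigoplus E_n')_{\ell_2}$, and $W/X$ is the direct sum of three reflexive spaces.
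\end{proof}

\section{From martingales to alternating trees}\label{S:4}

We now prove (a)$\Rightarrow$(b). Assume that $(N_n)$ and $(M_n)$ are martingales in $B_{X^{**}}$ and $B_{X^*}$, with respect to finite partitions $\pi_n$ of $(\Omega,\Sigma,\P)$, for which $\E\la N_n,M_n\ra$ diverges. We may assume that the $\pi_n$ generate $\Sigma$. The formulas $Af=\lim\E(fN_n)$ and $Bf=\lim\E(fM_n)$ define contractions from $L_1(\P)$ to $X^{**}$ and $X^*$. Since $L_1(\P)\widehat\otimes L_1(\P)=L_1(\P\otimes\P)$, there is a measurable $\kappa:\Omega^2\to[-1,1]$ with
$$\la Af,Bg\ra=\iint\kappa(\omega,\omega')f(\omega)g(\omega')\,d\P(\omega)\,d\P(\omega').$$
By a \emph{part} we mean a subset of $\Omega$ of positive measure. For a part $S$ let $D(S)$ be the average of $\kappa$ over $S\times S$. Then $\E\la N_n,M_n\ra=\sum_{S\in\pi_n}\P(S)D(S)$.

\begin{lem}\label{L:4.1}
There are $\alpha<\beta$ and a part $\Omega_1$ so that every part of $\Omega_1$ contains parts $S'$ and $S''$ with $D(S')<\alpha$ and $D(S'')>\beta$.
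\end{lem}

\begin{proof}
Otherwise, given $\alpha<\beta$, every part contains a part $R$ so that either $D\ge\alpha$ on all parts of $R$, or $D\le\beta$ on all parts of $R$. Apply this successively to the pairs of neighbors in a grid of mesh $\eta$ in $[-1,1]$. It follows that every part contains a part $R$ on whose parts $D$ varies by at most $2\eta$. Countably many such $R$ cover almost all of $\Omega$.

Let $S_n(\omega)$ be the cell of $\pi_n$ containing $\omega$. For almost all $\omega\in R$ the relative measure of $R$ in $S_n(\omega)$ tends to $1$, and so $D(S_n(\omega))-D(S_n(\omega)\cap R)\to0$. Hence the upper and lower limits of $D(S_n(\omega))$ differ almost everywhere by at most $2\eta$. Since $\eta$ was arbitrary, $D(S_n(\omega))$ converges almost everywhere. Then its integral $\E\la N_n,M_n\ra$ converges, a contradiction.
\end{proof}

Fix $\eta>0$. For a pair $c=(c(0),c(1))\in[-1,1]^2$ put
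$$\Lambda(c)=\big\{(\omega_0,\omega_1)\in\Omega^2:|\kappa(\omega_0,\omega_1)-c(0)|<\eta,\ |\kappa(\omega_1,\omega_0)-c(1)|<\eta\big\}.$$

\begin{lem}\label{L:4.2}
There are a part $\Omega_2$, a number $p>0$ and pairs $c_0,c_1$ with the following properties. The sums $d_i=c_i(0)+c_i(1)$ satisfy $d_0-d_1\ge\beta-\alpha$. For $i=0,1$, every part of $\Omega_2$ is, up to a null set, a countable disjoint union of parts $S$ so that $\Lambda(c_i)$ has relative measure at least $p$ in $S\times S$.
\end{lem}

\begin{proof}
Let $\gamma=(\beta-\alpha)/4$. If $D(S)>\beta$, then $\kappa(\omega_0,\omega_1)+\kappa(\omega_1,\omega_0)\ge2(\beta-\gamma)$ on a subset of $S\times S$ of relative measure at least $\gamma/2$. Take a finite $\eta/2$-net $C$ in the set of pairs $c\in[-1,1]^2$ with $c(0)+c(1)\ge2(\beta-\gamma)$. Then for some $c\in C$ the set $\Lambda(c)$ has relative measure at least $\gamma/(2|C|)$ in $S\times S$. In that case we say that $S$ is of type $c$.

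There are $c_0\in C$ and a part $\Omega_1'\subset\Omega_1$ all of whose parts contain a part of type $c_0$. If not, we could exclude the types one after another by passing to smaller parts, contrary to Lemma \ref{L:4.1}. The same argument inside $\Omega_1'$, for the parts with $D(S)<\alpha$, gives $\Omega_2\subset\Omega_1'$ and $c_1$ with $d_1\le2(\alpha+\gamma)$. The decompositions are obtained by exhaustion.
\end{proof}

Let $t$ be a word and let $s$ be a word or an element of $\Delta$ which differs from $t$ for the first time at position $j$. We put $c(t,s)=c_{j\bmod2}(t_j)$.

\begin{lem}\label{L:4.3}
There are $(x_t)\subset B_X$ and $(x^*_\sigma)\subset B_{X^*}$ with $|x^*_\sigma(x_t)-c(t,\sigma)|\le2\eta$ whenever $t\not\prec\sigma$.
\end{lem}

\begin{proof}
We choose the $x_t$ by induction on the length of $t$, and write $h_t=B^*x_t\in L_\infty(\P)$. We require that for every $n$ the set $G_n$ of all families $(\omega_s)_{s\in\{0,1\}^n}$ in $\Omega_2$ with
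\begin{align}
\label{E:4.1}|\kappa(\omega_t,\omega_s)-c(t,s)|&<\eta&&\text{for distinct }s,t\in\{0,1\}^n,\\
\label{E:4.2}|h_t(\omega_s)-c(t,s)|&<2\eta&&\text{for }s\in\{0,1\}^n,\ |t|\le n,\ t\not\prec s,
\end{align}
has positive product measure. For $n=0$ there is no condition. We will use twice that a set of positive product measure has relative measure arbitrarily close to $1$ in some product of parts.

Assume that $G_n$ has positive measure and put $m=2^n$. Choose a product $\prod_sS_s$ of parts of $\Omega_2$ in which $G_n$ has relative measure greater than $1-(p/2)^m$. Let $c=c_{(n+1)\bmod2}$ and decompose each $S_s$ as in Lemma \ref{L:4.2} for this pair. Independently for each $s$, pick a member $S$ of the decomposition with probability $\P(S)/\P(S_s)$, and then pick $\omega_{s0}$ and $\omega_{s1}$ independently and uniformly in $S$.

With probability at least $p^m$ all pairs $(\omega_{s0},\omega_{s1})$ lie in $\Lambda(c)$. There are $2^m$ ways to select one point from each pair, and each selection is uniformly distributed in $\prod_sS_s$. So with positive probability all pairs lie in $\Lambda(c)$ and all selections lie in $G_n$. The law of our random family is absolutely continuous with respect to the product measure. Therefore the set $G'$ of families indexed by $\{0,1\}^{n+1}$ which satisfy \eqref{E:4.1} for $n+1$, and \eqref{E:4.2} for $s\in\{0,1\}^{n+1}$ and $|t|\le n$, has positive measure.

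Let $\delta>0$ and choose a product $\prod_sS'_s$ in which $G'$ has relative measure at least $1-\delta$. For $|t|=n+1$ put $a_t=A1_{S'_t}/\P(S'_t)\in B_{X^{**}}$. The function $B^*a_t$ is the average of $\kappa(\omega,\cdot)$ over $\omega\in S'_t$. By \eqref{E:4.1}, for $s\ne t$ the average of $(|B^*a_t-c(t,s)|-\eta)_+$ over $S'_s$ is at most $2\delta$. The map $B^*$ is continuous from the weak$^*$ topology of $X^{**}$ to the weak topology of $L_1(\P)$. By the theorems of Goldstine and Mazur there is an $x_t\in B_X$ with $\|h_t-B^*a_t\|_1\le\delta\min_s\P(S_s')$. For $s\neq t$ the set $\{|h_t-c(t,s)|\ge2\eta\}$ then has relative measure at most $3\delta/\eta$ in $S_s'$. For small $\delta$ it follows that $G_{n+1}$ has positive measure.

For $s\in\{0,1\}^n$ the set $R_s$ of points $\omega_s$ which satisfy \eqref{E:4.2} for all relevant $t$ is a part. We let $x^*_\sigma$ be a weak$^*$ cluster point of the functionals $B1_{R_s}/\P(R_s)$, where $s$ runs through the initial segments of $\sigma$.
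\end{proof}

\begin{proof}[Proof of {\rm(a)}$\Rightarrow${\rm(b)}]
Under the assumptions of this section we have to produce alternating trees. We remove the dependence of $c(t,\sigma)$ on the digit $t_j$ by adding a mirror image. Let a bar denote the exchange of all zeros and ones, and put
$$y_t=x_{00t}+x_{10\bar t},\qquad y^*_\sigma=x^*_{00\sigma}+x^*_{10\bar\sigma}.$$
If $t\not\prec\sigma$ and $j=j(t,\sigma)$, then $y^*_\sigma(y_t)$ is within $8\eta$ of $d_{j\bmod2}+d_1$, where the second summand comes from the two mixed terms. Hence the vectors $y_{00t}$ and the functionals $(y^*_{00\sigma}-y^*_{111\ldots})/(d_0-d_1)$ satisfy Definition \ref{D:1.4} with $\vp=16\eta/(\beta-\alpha)$. The numbers $\alpha$ and $\beta$ do not depend on $\eta$, so $X$ contains alternating trees.
\end{proof}

\section{From alternating trees to equivalent norms}\label{S:5}

The remaining implications of the Main Theorem follow from the next result.

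\begin{thm}\label{T:5.1}
Assume that $X$ contains alternating trees. Let $0<\rho\le1/16$ and $R\in\N$. Then there are an equivalent norm $\tn\cdot\tn$ on $X$ and a finite subset $E$ of $D=\{z:\tn z\tn\le2\}$ so that no map $\psi:D\to X$ of finite range has all of the following properties.
\begin{enumerate}
\item[(i)] $\tn\psi(e)-e\tn\le1/8$ for $e\in E$.
\item[(ii)] $\tn\psi(z)-\psi(z')\tn\le1/8$ whenever $\tn z-z'\tn\le2\rho$.
\item[(iii)] $\tn\psi(z)-\psi(z')\tn\le\rho/8$ whenever $\tn z-z'\tn\le2/R$.
\end{enumerate}
\end{thm}

The overall plan is the same as in the renorming of $\ell_1$ in \cite{OA}. Larger and larger finite graphs of high degree are placed near one finite set, and an average over their edges is taken in which only few directions at each vertex are exceptional. In \cite{OA} the graphs are random and the test functions are obtained by Lipschitz extension. In a space without $\ell_1$ the values of functionals cannot be prescribed freely, and we need graphs whose test functions can be read off from an alternating tree. We obtain them from a ping-pong argument over a Laurent series field, of the kind used in proofs of relative property (T); compare \cite{Bu,Sh}. The final form of the norm follows Figiel and Johnson \cite{FJ}.

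For a word $t$ and $\sigma\in\Delta$ put $\chi(t,\sigma)=1$ if $t\not\prec\sigma$ and $j(t,\sigma)$ is even, and $\chi(t,\sigma)=0$ in all other cases.

\begin{lem}\label{L:5.2}
Assume that $X$ contains alternating trees. For every finite set $I$ and every $\vp>0$ there are bounded families $u(\iota,t)\in X$ and $u^*(\iota,\sigma)\in X^*$, with $\iota\in I$, so that for all $t$ and $\sigma$ the number $u^*(\iota,\sigma)\big(u(\iota',t)\big)$ is within $\vp$ of $\chi(t,\sigma)$ if $\iota=\iota'$, and within $\vp$ of $0$ if $\iota\neq\iota'$.
\end{lem}

\begin{proof}
Take $(x_t)$ and $(x^*_\sigma)$ from Definition \ref{D:1.4} for $\vp/2$, and distinct words $w_\iota$ of a common even length. Put $\sigma^\iota=w_\iota\,00\sigma_1\,00\sigma_2\ldots$, so that the position of $\sigma_j$ has the parity of $j$. For $t=t_1\ldots t_r$ let $t^\iota$ be the word $w_\iota\,00t_1\ldots00t_r$ followed by $1$ or by $01$, whichever puts the last digit in an odd position. Define
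$$u(\iota,t)=x_{t^\iota},\qquad u^*(\iota,\sigma)=x^*_{\sigma^\iota}-x^*_{w_\iota111\ldots}.$$
If $\iota\ne\iota'$, then $\sigma^\iota$ and $w_\iota111\ldots$ leave $t^{\iota'}$ at the same position. If $\iota=\iota'$, then $w_\iota111\ldots$ leaves $t^\iota$ at an odd position, while $\sigma^\iota$ leaves it at a position which is even exactly when $\chi(t,\sigma)=1$.
\end{proof}

Let $V$ be the vector space of finitely supported sequences $(v(n))_{n\ge1}$ over the field with two elements, and let $V_n$ consist of those supported in $\{1,\ldots,n\}$. Let $L$ be the left shift on $V$, and let $\ord(v)$ be the position of the first nonzero digit of $v$, with $\ord(0)=\infty$. For $v=(v_1,v_2)\in V^2$ put $\ord(v)=\min(\ord(v_1),\ord(v_2))$.

Fix $k\in\N$. For $1\le i\le k$ let $U_i(v_1,v_2)=(v_1+L^iv_2,v_2)$, which is a linear involution. Let $s_i$ be the conjugate by $U_i$ of the exchange of the two coordinates. Then $s_i$ is a linear involution which leaves each $V_n^2$ invariant. Define
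$$C_i=\big\{v\in V^2:\ord(v_1+L^iv_2)\ge\ord(v_2)\big\}.$$
Finally, if $U_iv=(w_1,w_2)$, put $e_i(v)=(w_2(1),w_1(1),w_2(2),w_1(2),\ldots)\in\Delta$.

\begin{lem}\label{L:5.3}
Let $v,\xi,\zeta\in V^2$.
\begin{enumerate}
\item If $s_iv\notin C_i$, then $v\in C_i\setminus\{0\}$. Moreover $\ord(v)\ge\ord(s_iv)-2k$.
\item If $v\ne0$ and $\ord(v)>k$, then $v$ lies in at most one of the sets $C_i$.
\item If $\xi\ne\zeta$, then $e_i(\xi)$ and $e_i(\zeta)$ first differ at an even position if and only if $\xi-\zeta\notin C_i$.
\end{enumerate}
\end{lem}

\begin{proof}
In the coordinates $(w_1,w_2)=U_iv$ the map $s_i$ is the exchange and $C_i$ is given by $\ord(w_1)\ge\ord(w_2)$. Also, $U_i$ lowers $\ord$ by at most $k$. This gives (1) and (3). For (2) assume that $v\in C_i\cap C_j$ with $i<j$. Then $v_2\ne0$, and $\ord(L^iv_2+L^jv_2)\ge\ord(v_2)$. But $\ord(v_2)>k$, so the left side equals $\ord(v_2)-j$.
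\end{proof}

Fix $R\in\N$. Let $\Gamma$ be the free product of $k$ copies of $\Z/2\Z$, with word length $|\cdot|$. We denote its generators also by $s_i$ and let it act on $V^2$ accordingly. Since $\Gamma$ is residually finite, there is a homomorphism $\theta$ from $\Gamma$ to a finite group $H$ which is injective on $\{\gamma:|\gamma|\le R\}$. The group $\Gamma$ acts on $M=H\times V^2$ by $\gamma(h,\xi)=(\theta(\gamma)h,\gamma\xi)$, and the finite sets $M_n=H\times V_n^2$ are invariant.

The \emph{cell} $[x]$ of $x=(h,\xi)\in M$ is the list consisting of $h$ and the first $3k$ digits of both coordinates of $\xi$. There are finitely many cells. For $y=(h',\zeta)\in M$ let $n\ge1$ be minimal with $y\in M_n$, and let $t_i(y)$ be the initial segment of $e_i(\zeta)$ of length $3n+2k$. We say that $x=(h,\xi)$ \emph{avoids} $M_n$ if $t_i(y)\not\prec e_i(\xi)$ for all $y\in M_n$ and all $i\le k$. With $a(\gamma)=\max(0,1-|\gamma|/R)$ we define
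$$G(x,y)=\sum_{\gamma:\,[\gamma y]=[x]}a(\gamma),\qquad F_i(x,y)=\sum_{\gamma:\,[\gamma y]=[x]}a(\gamma)\,\chi\big(t_i(\gamma y),e_i(\xi)\big).$$

\begin{lem}\label{L:5.4}
These functions have the following properties.
\begin{enumerate}
\item $G$ and $F_i$ take values in $[0,1]$, and $G(x,x)=1$. They change by at most $1/R$ if $y$ is replaced by $s_jy$.
\item If $x$ avoids $M_n$ and $y\in M_n$, then
$$\Big|G(x,y)-\frac1k\sum_{i=1}^k\big(F_i(x,y)-F_i(s_ix,y)\big)\Big|\le\frac2k .$$
\item If $2l\ge3n+2k$, then the proportion of points of $M_l$ which do not avoid $M_n$ is at most $1/k$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=(h,\xi)$ and $y=(h',\zeta)$. There is at most one $\gamma$ with $|\gamma|\le R$ and $\theta(\gamma)h'=h$. Replacing $y$ by $s_jy$ amounts to replacing $a(\gamma)$ by $a(\gamma s_j)$ in the two sums, and both weights vanish for $|\gamma|>R$. This proves (1).

For (2) note that only this $\gamma$ can contribute to $G(x,y)$ and $F_i(x,y)$, and only $s_i\gamma$ can contribute to $F_i(s_ix,y)$. We may therefore assume that $\gamma$ exists. Put $v=\xi-\gamma\zeta$. Since $x$ avoids $M_n$, we have $v\ne0$.

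If $[\gamma y]\ne[x]$, then $G(x,y)=F_i(x,y)=0$. Otherwise $\ord(v)>3k$ and $G(x,y)=a(\gamma)$. By avoidance and Lemma \ref{L:5.3}(3), $F_i(x,y)=a(\gamma)$ unless $v\in C_i$, which happens for at most one $i$. In both cases
$$0\le kG(x,y)-\sum_iF_i(x,y)\le1 .$$
If $F_i(s_ix,y)\ne0$, then $\ord(s_iv)>3k$ and $s_iv\notin C_i$. By Lemma \ref{L:5.3}(1) this implies $\ord(v)>k$ and $v\in C_i$, which again happens for at most one $i$. So $0\le\sum_iF_i(s_ix,y)\le1$, and (2) follows.

Finally, $e_i$ maps $V_l^2$ bijectively onto the sequences supported in $\{1,\ldots,2l\}$, and $V_m^2$ has $4^m$ elements. The proportion in (3) is thus at most $k\sum_{m=1}^n4^m2^{-3m-2k}\le k4^{-k}\le1/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:5.1}]
Choose $k\ge200R/\rho$. Apply Lemma \ref{L:5.2} to the set $I$ of pairs $([x],i)$ with $0\le i\le k$. For $x=(h,\xi)$ and $y$ in $M$ and $1\le i\le k$ put
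\begin{gather*}
g_x=u^*\big(([x],0),0100\ldots\big),\qquad f_{x,i}=u^*\big(([x],i),e_i(\xi)\big),\\
z_y=\sum_{\gamma\in\Gamma}a(\gamma)\Big(u\big(([\gamma y],0),00\big)+\sum_{i=1}^ku\big(([\gamma y],i),t_i(\gamma y)\big)\Big).
\end{gather*}
The number of terms in $z_y$ depends only on $k$ and $R$, and $\chi(00,0100\ldots)=1$. If $\vp$ in Lemma \ref{L:5.2} is small enough, then for all $x$, $y$ and $i$
\begin{equation}\label{E:5.1}
|g_x(z_y)-G(x,y)|\le1/k,\qquad|f_{x,i}(z_y)-F_i(x,y)|\le1/k .
\end{equation}

Let $C$ be a bound for the norms of all $g_x$ and $f_{x,i}$. Let $\cW_n$ be the convex hull of $(kC)^{-1}B_X$ and the vectors $\pm z_y$ and $\pm R(z_y-z_{s_jy})$, where $y\in M_n$ and $j\le k$. The set $\cW=\bigcup\cW_n$ is bounded, so its Minkowski functional $\|\cdot\|_0$ is an equivalent norm. By \eqref{E:5.1} and Lemma \ref{L:5.4}(1),
\begin{equation}\label{E:5.2}
|g_x|\le2\quad\text{and}\quad|f_{x,i}|\le2\quad\text{on }\cW .
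\end{equation}
Put $r_x=g_x-\frac1k\sum_i(f_{x,i}-f_{s_ix,i})$. Then $\|r_x\|\le3C$, and $|r_x|\le6$ on $\cW$. If $x$ avoids $M_n$, then \eqref{E:5.1} and Lemma \ref{L:5.4}(2) give $|r_x(z_y)|\le5/k$ for $y\in M_n$. Therefore
\begin{equation}\label{E:5.3}
|r_x|\le10R/k\quad\text{on }\cW_n,\text{ if $x$ avoids $M_n$.}
\end{equation}

The functional $g_x$ depends only on the cell of $x$. We define
$$\tn z\tn=\max\Big(\max_{x\in M}|g_x(z)|,\ \rho\|z\|_0\Big).$$
By \eqref{E:5.2}, $z_y\in D$ and $\tn z_y-z_{s_jy}\tn\le2/R$. There are only finitely many $g_x$, and $\|z_y-z_{y'}\|_0\le2$ for all $y,y'$. So there is a finite set $E\subset\{z_y:y\in M\}$ so that every $z_y$ is within $\tn\cdot\tn$-distance $2\rho$ of a point of $E$.

Suppose that $\psi$ has finite range and satisfies (i), (ii) and (iii). Put $w_x=\psi(z_x)$. Comparison with a point of $E$ gives $\tn w_x-z_x\tn\le\frac18+\frac18+2\rho\le\frac38$. Hence
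\begin{equation}\label{E:5.4}
g_x(w_x)\ge\frac58-\frac1k\qquad\text{for all }x\in M .
\end{equation}
Also $\|w_x\|_0<3/\rho$. Since $\psi$ has finite range, there is one $n$ so that all $w_x$ lie in $(3/\rho)\cW_n$. Take $l$ as in Lemma \ref{L:5.4}(3), and let $\E$ denote the average over $x\in M_l$. By \eqref{E:5.3},
$$\E\,r_x(w_x)\le\frac3\rho\cdot\frac{10R+6}{k}\le\frac{48R}{\rho k}<\frac14 .$$
Each $s_i$ is an involution of $M_l$. By \eqref{E:5.2} and (iii) we get
$$\E\,(g_x-r_x)(w_x)=\frac1k\sum_{i=1}^k\E\,f_{x,i}(w_x-w_{s_ix})\le\frac2\rho\cdot\frac\rho8=\frac14 .$$
Thus $\E\,g_x(w_x)<1/2$, which contradicts \eqref{E:5.4}.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorem A]
We have shown (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d) and, for separable $X$, (b)$\Rightarrow$(f). Clearly (d) implies (e). Assume now that $X$ contains alternating trees.

Given $\lambda\ge1$, take $\rho=1/(32\lambda)$ and $R\ge32\lambda/\rho$. If $X$ were $\lambda$-approximable in the norm of Theorem \ref{T:5.1}, then after scaling we would have a map on $D$ as in Definition \ref{D:1.3} with $\vp=\rho/16$. It would satisfy (i), (ii) and (iii). So (e) fails.

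Let $X$ be separable. Let $X_{m,R}$ be $X$ with the norm of Theorem \ref{T:5.1} for $\rho=1/(16m)$ and $R$, and put $Y=(\bigoplus_{m,R\in\N}X_{m,R})_{\ell_2}$. Suppose that $(\psi_n)$ shows that $Y$ is approximable, and let $\omega$ be a common modulus of continuity. Choose first $m$ with $\omega(2\rho)\le1/16$, and then $R$ with $\omega(2/R)\le\rho/16$. Choose $n$ so that $\psi_n$ moves the points of $E\subset X_{m,R}$ by at most $1/16$. Restrict $\psi_n$ to $D\subset X_{m,R}$, compose it with the projection onto $X_{m,R}$, and perturb it uniformly by at most $\rho/32$ to a map of finite range. The result satisfies (i), (ii) and (iii). So (f) fails.

Theorem A follows from (a)$\Rightarrow$(c) and Theorem \ref{T:3.3}, applied to an isometric copy of $X$ in $C(B_{X^*})$.
\end{proof}

\begin{rem}\label{R:5.5}
Alternating trees in a subspace or in a quotient of $X$ give alternating trees in $X$, by extending the functionals or lifting the vectors. The space $\ell_1$ contains alternating trees, with the unit vectors as the $x_t$. So the class described by the Main Theorem is closed under subspaces and quotients, and its members do not contain $\ell_1$.

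The James tree space $JT$ is a separable dual space with nonseparable dual, and $JT^{**}$ is the direct sum of $JT$ and a Hilbert space \cite{LS}. Hence $JT^{**}$ has the RNP. By Proposition \ref{P:2.1} the class contains $JT$. It also contains $JT\oplus c_0$, for which neither the dual nor the bidual has the RNP.
\end{rem}

\begin{rem}\label{R:5.6}
Theorem A has no converse, since its conclusion holds trivially for $\ell_1$. We also leave open whether the linear analogue of (a)$\Rightarrow$(d) holds, that is, whether $X^*$ has the metric approximation property whenever it has the approximation property and $X$ does not contain alternating trees.
\end{rem}

\section{A space without $\ell_1$ which is not approximable}\label{S:6}

For Theorem B we need a space which contains alternating trees but not $\ell_1$. We use a variant of the spaces of James type in \cite{LS}. A \emph{cylinder} of length $m\ge0$ is a set of all $\sigma\in\Delta$ with prescribed first $m$ digits. A finite family of pairs $(\sigma_i,\sigma_i')$ in $\Delta$ is \emph{admissible} if there are pairwise disjoint cylinders $I_i$ with $\sigma_i,\sigma'_i\in I_i$. For $x\in C(\Delta)$ put
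$$\|x\|=\max\Big(\|x\|_\infty,\ \sup\Big(\sum_i|x(\sigma_i)-x(\sigma_i')|^2\Big)^{1/2}\Big),$$
where the supremum is taken over the admissible families. The continuous functions of finite norm form a Banach space. We let $U$ be the closure in it of the locally constant functions.

\begin{prop}\label{P:6.1}
The space $U$ is separable, contains alternating trees and does not contain $\ell_1$. Its dual has the metric approximation property.
\end{prop}

\begin{proof}
Separability is clear. The function $x_t=\chi(t,\cdot)$ is constant on every cylinder, except possibly on those given by the proper initial segments of $t$. These are nested, so $\|x_t\|\le1$. The $x_t$ and the point evaluations $\delta_\sigma$ satisfy Definition \ref{D:1.4} with $\vp=0$.

Let $\cK$ be the weak$^*$ closure of the $1$-norming set which consists of the $\pm\delta_\sigma$ and of the sums $\sum c_i(\delta_{\sigma_i}-\delta_{\sigma_i'})$ over admissible families with $\sum c_i^2\le1$.

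\smallskip\noindent{\bf Claim 1.} $\cK$ lies in the norm closed span of the point evaluations.

Let $\phi$ be the weak$^*$ limit of a sequence of such sums. Arrange the terms of each sum so that $|c_i|$ decreases, and append zero terms with $\sigma_i=\sigma'_i$. After passing to a subsequence, the $i$-th coefficients and the $i$-th pairs converge for each $i$, say to $c_i$ and $(\sigma_i,\sigma_i')$. Then $\sum c_i^2\le1$, and by continuity $\sum_i|x(\sigma_i)-x(\sigma'_i)|^2\le\|x\|^2$ for all $x\in U$. So the series $\sum c_i(\delta_{\sigma_i}-\delta_{\sigma_i'})$ converges in norm. If $x$ depends only on the first $m$ digits, then at most $2^m$ terms of an admissible sum are nonzero at $x$. The terms with $i>N$ therefore contribute at most $2^{m+1}\|x\|_\infty/\sqrt N$, uniformly along the sequence. Hence the sum of the series is $\phi$.

\smallskip\noindent{\bf Claim 2.} Every sequence $(x_n)$ in $B_U$ has a subsequence which converges pointwise on $\Delta$.

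We may assume that $(x_n)$ converges on a countable dense set, and that for every cylinder $I$ the oscillation of $x_n$ on $I$ converges to a number $o(I)$. Put $o(\sigma)=\inf_{I\ni\sigma}o(I)$. Finitely many distinct points lie in disjoint cylinders, so $\sum_{\sigma\in\Delta}o(\sigma)^2\le1$. At every point with $o(\sigma)=0$ the sequence $(x_n(\sigma))$ is Cauchy. A further subsequence converges at the countably many other points.

\smallskip
By the two claims every bounded sequence in $U\subset C(\cK)$ has a subsequence which converges pointwise on $\cK$, and which is therefore weakly Cauchy. So $U$ does not contain $\ell_1$. In the dual of such a space every weak$^*$ compact convex set is the norm closed convex hull of its extreme points \cite{Ha}. By Milman's theorem the extreme points of $B_{U^*}$ lie in $\cK$. Thus the point evaluations span a dense subspace of $U^*$.

Given finitely many points of $\Delta$, choose $m$ so that they lie in distinct cylinders of length $m$. Let $r:\Delta\to\Delta$ map each cylinder of length $m$ to one of its points, and let it fix the given ones. Then $r$ maps shorter cylinders into themselves and is constant on the others. So $Tx=x\circ r$ defines a contraction of finite rank on $U$, and $T^*$ fixes the evaluations at the given points. Hence $U^*$ has the metric approximation property.
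\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{P:6.1} and the Main Theorem there are spaces $U_n$ isomorphic to $U$ so that $Y=(\bigoplus U_n)_{\ell_2}$ is not approximable. By a diagonal argument every bounded sequence in $Y$ has a subsequence which is weakly Cauchy in each coordinate, and thus weakly Cauchy. So $Y$ does not contain $\ell_1$. Finally, $Y^*=(\bigoplus U_n^*)_{\ell_2}$ has the approximation property because each summand has it.
\end{proof}

\end{document}
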